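\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{TI}{Theorem}
\renewcommand{\theTI}{\Alph{TI}}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\n}{\mathbf n}
\newcommand{\rr}{\mathbf r}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Hilbert functions of very general\\ quasimonomial valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Nagata type conjecture for quasimonomial valuations predicts the
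leading term of the largest value that a very general valuation of
exponent $t$ takes on plane curves of degree $d$. It has recently been
proved for $t\ge 9$. We determine this value exactly, in every degree, for
all sufficiently large real $t$. More generally, on any polarized surface,
any number of valuation ideals of very general quasimonomial valuations of
large exponent impose the expected number of conditions in every degree.
The bound on the exponents depends only on the polarized surface. For these
ideals this proves the conjecture of Greuel, Lossen and Shustin on general
clusters of infinitely near points.

\medskip\noindent\textbf{Keywords}\enspace Nagata Conjecture,
Greuel--Lossen--Shustin Conjecture, maximal rank, quasimonomial valuations

\medskip\noindent\textbf{Mathematics Subject Classification}\enspace
14C20, 13A18, 14N05
\end{abstract}

\section{Introduction}

This paper computes the dimension of the linear systems defined by very
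general quasimonomial valuations of large exponent. Let $\Gamma$ be a
smooth formal curve germ at a point of a smooth surface, and let $x,y$ be
local parameters with $\Gamma=\{y=0\}$. For real $t\ge1$, the formula
\[
v(\Gamma,t)\Bigl(\sum a_{ij}x^iy^j\Bigr)=\min\{i+tj\mid a_{ij}\ne0\}
\]
defines a valuation which depends only on $\Gamma$ and $t$. Its valuation
ideal $\I_m(\Gamma,t)$, made of the functions of value at least $m$, has
colength
\[
\ell(t,m)=\#\{(i,j)\in\N^2\mid i+tj<m\},\qquad \N=\{0,1,2,\dots\}.
\]

M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e and T.~Szemberg
\cite{DHKRS} studied the largest value $\mu_d(t)$ of $v(\Gamma,t)$ on plane
curves of degree $d$, for very general $\Gamma$. They conjectured that
$\widehat\mu(t)=\lim\mu_d(t)/d$ equals $\sqrt t$ for $t\ge8+1/36$, which
implies Nagata's conjecture. As evidence, they deduced the case $t\ge9$
from a much more precise conjecture of G.-M.~Greuel, C.~Lossen and
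E.~Shustin \cite[Conjecture 4.1]{DHKRS}. The latter says that general
weighted clusters satisfying the proximity inequalities impose the
expected number of conditions, as soon as the degree exceeds the sum of
the three largest multiplicities. It is the version for infinitely near
points of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture.

Nagata's conjecture has now been proved by OpenAI \cite{OAI}, and
J.~Tevelev \cite{Tev} showed that the same argument gives
$\widehat\mu(t)=\sqrt t$ for $t\ge9$. Extensions to other surfaces are due
to J.~Bruce \cite{Bru} for points, and to S.~Rollenske \cite{Rol} and
A.~Ito \cite{Ito} for valuations. These results locate the boundary of the
effective cone. They do not decide which linear systems within a bounded
distance of that boundary are empty, and such systems can have expected
dimension anywhere in a range of length proportional to $d$. Our main
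result removes this uncertainty when the exponents are large.

\begin{TI}\label{thmA}
Let $S$ be a smooth projective surface and $L$ an ample divisor. There is
a constant $t_0=t_0(S,L)$ with the following property. Let
$\Gamma_1,\dots,\Gamma_s$ be any number of very general smooth curve germs,
at very general points of $S$. Then for all real numbers $t_i\ge t_0$ and
$m_i\ge0$, and all integers $d\ge1$,
\[
h^0\Bigl(\O_S(dL)\otimes\bigcap_{i=1}^s\I_{m_i}(\Gamma_i,t_i)\Bigr)
=\max\Bigl\{0,\ h^0(\O_S(dL))-\sum_{i=1}^s\ell(t_i,m_i)\Bigr\}.
\]
\end{TI}

For $S=\P^2$ this is the Greuel--Lossen--Shustin conjecture for the
clusters of these ideals, with no hypothesis on the degree. For one
valuation it gives a closed formula for the largest value $\mu_{dL}(t)$ of
a very general $v(\Gamma,t)$ on $|dL|$.

\begin{TI}\label{thmB}
Let $t\ge t_0(S,L)$, and list the numbers $i+tj$, $(i,j)\in\N^2$, in
nondecreasing order and with repetitions. If $N=h^0(\O_S(dL))>0$, then
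$\mu_{dL}(t)$ is the $N$-th number on the list. In particular, for
irrational $t$ and $d\to\infty$,
\[
\mu_{dL}(t)=\sqrt{tL^2}\,\Bigl(d-\frac{K_S\cdot L}{2L^2}\Bigr)
-\frac{1+t}2+o(1).
\]
\end{TI}

In the plane this reads $\mu_d(t)=d\sqrt t-(1+t-3\sqrt t)/2+o(1)$.

Both theorems follow from a statement on monomial ideals whose staircase
is close to a steep line (see Section~\ref{sec:prelim} for the
definitions). The ideals need not be complete.

\begin{TI}\label{thmC}
There is a constant $t_0(S,L)\ge1000$ such that, for every $d\ge1$, any
finite collection of $10^{-3}$-linear staircases of slopes at least $t_0$,
placed in general charts of $S$, has maximal rank on $H^0(\O_S(dL))$.
\end{TI}

The tolerance in Theorem~\ref{thmC} also covers valuations with
arbitrarily many Puiseux exponents, provided their thinness is close to
their skewness (Corollary~\ref{cor:thin}).

\medskip

Earlier exact results either bound the multiplicities or require a special
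number of points. J.~Alexander and A.~Hirschowitz \cite{AH} proved maximal
rank for general points of bounded multiplicity in large degree. Ro\'e
\cite{Roe} treated general clusters with equal multiplicities, when the
number of points is large in terms of the multiplicity. For a square
number of general plane points of equal multiplicity, maximal rank is due
to L.~\'Evain \cite{Eva}, C.~Ciliberto and R.~Miranda \cite{CM06}, and
Ro\'e \cite{Roe}. In Theorem~\ref{thmA} the exponent is a fixed real number
and the multiplicities are unbounded.

The proof has an approximate part and an exact part. The approximate part,
in Section~\ref{sec:theta}, adapts the degeneration of theta functions and
the column count of \cite{OAI,Tev}. It specializes a linear system to a
monomial one whose rows have nearly prescribed lengths. The new ingredient
is the exact part, in Section~\ref{sec:nodal}. There we restrict to a
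rational hyperelliptic curve with $g$ nodes and let each node move one
condition into or out of every row. This corrects errors of size up to $g$
in all rows at once, however many rows there are. Section~\ref{sec:rank}
combines the two parts.

The results have two limitations. The constant $t_0$ is effective but
enormous, whereas for $\P^2$ one expects $t_0=9$ to suffice. We also prove
nothing about the conjecture of \cite{DHKRS} in the remaining range
$8+1/36\le t<9$.

The ground field is $\C$ throughout.

\section{Preliminaries}\label{sec:prelim}

For a real number $v$ we write $v_+=\max\{v,0\}$.

\subsection*{Staircases and valuation ideals}

A \emph{staircase} is a nonincreasing sequence $\n=(n_0,n_1,\dots)$ of
nonnegative integers, almost all zero. Its \emph{size} $|\n|=\sum n_j$ is
the colength of the ideal
\[
I_\n=(x^{n_j}y^j\mid j\ge0)\subset\C[[x,y]].
\]
A \emph{chart} on a surface is a point together with local parameters
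$x,y$. A staircase placed in a chart defines a zero-dimensional scheme,
which depends only on a finite jet of the chart. A scheme has
\emph{maximal rank} on a space of sections if restriction to the scheme is
injective or surjective. This is a Zariski open condition on the
irreducible variety of jets of charts at $s$ distinct points. \emph{Very
general} means that countably many nonempty Zariski open conditions on
finite jets are satisfied.

\begin{Def}\label{def:linear}
A staircase $\n$ is \emph{$\eps$-linear of slope $t$} if there is a real
number $H$ such that
\[
t\,(H-\eps-j)_+\ \le\ n_j\ \le\ t\,(H+\eps-j)_+\qquad\text{for all }j\ge0.
\]
\end{Def}

\begin{Rem}\label{rem:valideal}
In a chart with $\Gamma=\{y=0\}$ one has $\I_m(\Gamma,t)=I_\n$, where
$n_j=\lceil(m-tj)_+\rceil$. This staircase is $(1/t)$-linear of slope $t$.
\end{Rem}

For the skewness $\alpha(v)$ and the thinness $A(v)$ of a normalized
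valuation we refer to C.~Favre and M.~Jonsson \cite[Chapter 3]{FJ}. The
valuation $v(\Gamma,t)$ has $\alpha=t$ and $A=1+t$. The next lemma is
needed only for Corollary~\ref{cor:thin}.

\begin{Lem}\label{lem:thin}
Let $v$ be a real valuation of $\C[[x,y]]$ with $v(x)=1\le v(y)$. Assume
that $1000\le\alpha(v)<\infty$ and $A(v)\le1+1.001\,\alpha(v)$. Then, by
rescaling $y$, every valuation ideal of $v$ specializes to $I_\n$ for some
$10^{-3}$-linear staircase $\n$ of slope $\alpha(v)$.
\end{Lem}

\begin{proof}
We use the key polynomials $U_1=y,U_2,\dots$ of $v$ \cite[Chapters 2 and
3]{FJ}. They are monic in $y$, and each of their degrees
$1=d_1,d_2,\dots$ divides the next. The numbers $\alpha_l=v(U_l)/d_l$
increase to $\alpha=\alpha(v)$, and
$A(v)=2+\sum d_l(\alpha_l-\alpha_{l-1})$ with $\alpha_0=1$. Write
$j=\sum a_ld_l$ with $0\le a_l<d_{l+1}/d_l$ (there is no upper bound for
the last index of a finite sequence), and put $P_j=\prod U_l^{a_l}$. Then
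$v(\sum c_j(x)P_j)=\min(\ord c_j+v(P_j))$, and
\[
0\le\alpha j-v(P_j)\le\sum_l(d_{l+1}-d_l)(\alpha-\alpha_l)
=A(v)-1-\alpha\le\alpha/1000 .
\]
So $n_j=\lceil(m-v(P_j))_+\rceil$ defines a $10^{-3}$-linear staircase of
slope $\alpha$. The ideal $\{v\ge m\}$ has colength $|\n|$ and contains all
$x^{n_j}P_j$. Since $\lambda^jP_j(x,y/\lambda)$ tends to $y^j$ as
$\lambda\to0$, its limit is $I_\n$.
\end{proof}

\subsection*{Specialization of linear systems}

By a \emph{system} we mean a finite-dimensional space $V$ of holomorphic
sections of a line bundle on a connected complex manifold of dimension
two.

\begin{Def}
A system $V$ is \emph{poised} for a collection of staircases of total size
$\dim V$ if they can be placed in holomorphic charts, at distinct points,
so that no nonzero element of $V$ lies in all the ideals. We write
$V\succeq W$ if $\dim V=\dim W$ and $V$ is poised for every collection for
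which $W$ is.
\end{Def}

Being poised means that a determinant, holomorphic on the connected
manifold of jets of charts, is not identically zero. So it is unaffected by
restricting $V$ to a connected open subset, by changing coordinates, and
by multiplying $V$ by a nonzero function. By continuity of the determinant,
if $V\succeq W_\nu$ for all $\nu$ and bases of the $W_\nu$ converge locally
uniformly to a basis of $W$, then $V\succeq W$. We use these facts without
further mention.

For a finite set $A\subset\Z^2$, let $\spn A$ be the system on $(\C^*)^2$
spanned by the $x^iy^j$ with $(i,j)\in A$. For a finitely supported
sequence $\rr=(r_0,r_1,\dots)$ of nonnegative integers, put
\[
M(\rr)=\spn{\{(i,j)\mid 0\le i<r_j\}}.
\]

Let $Z$ be a smooth connected curve with equation $z=0$. The $j$-th
\emph{trace} $R_j$ of $V$ along $Z$ consists of the restrictions
$(f/z^j)|_Z$, for all $f\in V$ divisible by $z^j$.

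\begin{Lem}\label{lem:trace}
With $r_j=\dim R_j$ one has
$V\succeq\bigoplus_jR_jz^j\succeq M(\rr)$, where the system in the middle
lives on $Z\times\C$.
\end{Lem}

\begin{proof}
Take local coordinates $(x,z)$ and a basis of $V$ adapted to the order in
$z$. Replacing $z$ by $\lambda z$, normalizing, and letting $\lambda\to0$
gives the first relation. At a point of $Z$ where the Wronskians of the
$R_j$ do not vanish, $R_j$ has a basis with orders $0,\dots,r_j-1$.
Rescaling $x$ at that point gives the second.
\end{proof}

\begin{Lem}\label{lem:columns}
Let $\rho_j$ be the number of vertical lines containing more than $j$
points of $A$. Then $\spn A\succeq M(\boldsymbol\rho)$.
\end{Lem}

\begin{proof}
By the Vandermonde determinant, the span of $c$ distinct powers of $y$ has
vanishing orders $0,\dots,c-1$ at $y=1$. Apply Lemma~\ref{lem:trace} along
$y=1$.
\end{proof}

The following is Dumnicki's cutting method \cite{Dum}.

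\begin{Lem}\label{lem:cut}
Let $A=A'\sqcup A''$, where $A'$ and $A''$ are strictly separated by a
line. If $\spn{A'}$ and $\spn{A''}$ are poised for two collections of
staircases, then $\spn A$ is poised for their union. Moreover, $\spn A$ is
poised for every collection of one-row staircases of total size $\#A$.
\end{Lem}

\begin{proof}
Choose an integral linear form $\varphi$ with
$\max\varphi(A')<\min\varphi(A'')$, and move the charts of the second
collection by the corresponding one-parameter subgroup. In the conditions
coming from these charts, the column of $p\in A$ is multiplied by
$\lambda^{\varphi(p)}$. By Laplace expansion, the leading coefficient in
$\lambda$ of the determinant is, up to sign, the product of the
determinants for $A'$ and $A''$.

By cutting, the last claim reduces to a single one-row staircase. For it,
apply Lemma~\ref{lem:trace} along $y=x^k$, with $k$ so large that
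restriction to this curve is injective on $\spn A$.
\end{proof}

\section{Nodal hyperelliptic curves}\label{sec:nodal}

Taking traces along a curve $y^2=p(x)$ merges the rows of $M(\rr)$ in
pairs. In this section we show that if the curve has $g$ nodes, the length
of each merged row can then be changed by up to $g$, as long as the
surplus moves from higher rows to lower rows.

\begin{Pro}\label{pro:transport}
Let $\rr$ and $\n$ be staircases and $g\ge0$ an integer. Put
$e_j=r_{2j}+r_{2j+1}-n_j$ and $F_j=\sum_{i\ge j}e_i$. Assume that
\begin{equation}\label{eq:steep}
r_j\ge r_{j+1}+g\quad\text{and}\quad r_j\ge r_{j+2}+2g+1
\qquad\text{whenever }r_{j+2}>0,
\end{equation}
and that
\begin{equation}\label{eq:flow}
F_0=0,\qquad F_j\ge0\ \text{ and }\ |e_j|\le g\quad\text{for all }j.
\end{equation}
Then $M(\rr)$ is poised for $\n$.
\end{Pro}

The proof rests on a lemma in which $g$ pairs of lines are glued by general
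translations. The use of a general gluing of lines to obtain transversality
goes back to Ciliberto and Miranda \cite{CM98}. We need the following result
of I.~Gessel and G.~Viennot \cite{GV}: for integers
$0\le a_1<\dots<a_k$ and $0\le b_1<\dots<b_k$, the determinant of the
matrix $\bigl(\binom{a_p}{b_q}\bigr)$ is nonzero if and only if
$b_p\le a_p$ for all $p$.

Let $u$ be a variable and put $x=u^2-1$. Fix integers $g,J\ge0$ and
nonnegative integers $\alpha_j,\beta_j,n_j,l_j$ for $0\le j\le J$. Set
\[
W_j=\{A(x)+uB(x)\mid\deg A<\alpha_j,\ \deg B<\beta_j\},\qquad
W=\bigoplus_{j=0}^JW_jz^j .
\]
On $f=\sum f_j(u)z^j\in W$ we impose the linear conditions
\begin{gather}
\ord_{u=1}f_j\ge n_j,\qquad\ord_{u=-1}f_j\ge l_j\qquad(0\le j\le J),
\label{eq:orders}\\
f(u_k,z)=f(-u_k,z+c_k)\qquad(1\le k\le g).\label{eq:glue}
\end{gather}

\begin{Lem}\label{lem:glue}
Assume that the numbers $e_j=\alpha_j+\beta_j-n_j-l_j-g$ and
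$F_j=\sum_{i\ge j}e_i$ satisfy \eqref{eq:flow}, and that
\begin{enumerate}
\item[(a)] $\alpha_j,\beta_j,n_j\ge l_j+g$ for $j<J$;
\item[(b)] $\alpha_J\ge l_J+e_J$, $\beta_J\ge l_J+g$ and $n_J\ge l_J$.
\end{enumerate}
Then, for general $u_k,c_k\in\C$, the only solution of \eqref{eq:orders}
and \eqref{eq:glue} in $W$ is $f=0$.
\end{Lem}

\begin{proof}
Each identity \eqref{eq:glue} consists of $J+1$ equations. Since $F_0=0$
the system is square, and we must show that its determinant $\Delta$ is a
nonzero polynomial in the $u_k$ and $c_k$. We use induction on $g+J$. Note
that $e_J=F_J\ge0$.

\smallskip
\emph{Case 1: $e_J=0$.} This includes the cases $g=0$ and $J=0$. The
coefficient of $z^J$ in \eqref{eq:glue} gives $f_J(u_k)=f_J(-u_k)$, and
$f_J$ is divisible by $x^{l_J}$ because $n_J\ge l_J$. Hence, with
$x_k=u_k^2-1$,
\[
f_J=x^{l_J}\Bigl(A(x)+uB(x)\prod_{k=1}^g(1-x/x_k)\Bigr),
\]
where $\deg A<\alpha_J-l_J$ and $\deg B<\beta_J-l_J-g$. These two bounds are
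nonnegative and add up to $n_J-l_J$, and the bracket vanishes to order at
least $n_J-l_J$ at $u=1$. When all $1/x_k$ are zero, the bracket ranges over
the span of $n_J-l_J$ distinct powers of $u$, and the vanishing forces
$A=B=0$. The same then holds for general $x_k$. So $f_J=0$, and if $J>0$ we
conclude by the lemma for $J-1$, whose hypothesis (b) follows from (a).

\smallskip
\emph{Case 2: $e_J>0$.} Then $g\ge1$. Write $w=u_g$ and $c=c_g$. The
equations of the last gluing are
\[
f_j(w)-\sum_{i\ge j}\binom ijc^{\,i-j}f_i(-w)=0\qquad(0\le j\le J).
\]
Expanding $\Delta$ multilinearly in these rows gives
\begin{equation}\label{eq:expand}
\Delta=\sum_{\Sigma,\Sigma'}\pm
\det\Bigl(\tbinom ij\Bigr)_{i\in\Sigma,\,j\in\Sigma'}\
c^{\,\sum_j\phi_j}\ \Delta_{\Sigma,\Sigma'} .
\end{equation}
Here $\Sigma$ and $\Sigma'$ are subsets of $\{0,\dots,J\}$ of equal
cardinality,
\[
\phi_j=\#\{i\in\Sigma\mid i\ge j\}-\#\{i\in\Sigma'\mid i\ge j\}
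\qquad(0\le j\le J+1),
\]
and $\Delta_{\Sigma,\Sigma'}$ is the determinant of the system in which the
last gluing is replaced by $f_i(-w)=0$ for $i\in\Sigma$ and $f_j(w)=0$ for
$j\notin\Sigma'$. It does not depend on $c$.

Put $\delta_j=\phi_j-\phi_{j+1}$. We claim that every nonzero term of
\eqref{eq:expand} satisfies
\begin{equation}\label{eq:admissible}
0\le\phi_j\le F_j,\qquad|\delta_j|\le1,\qquad|e_j-\delta_j|\le g-1
\qquad\text{for all }j.
\end{equation}
Indeed, $|\delta_j|\le1$ by definition, and $\phi_j\ge0$ by the
Gessel--Viennot criterion. In $\Delta_{\Sigma,\Sigma'}$, apart from the
$g-1$ remaining gluings, there are $n_j+l_j+1+\delta_j$ conditions on
$f_j$. They must be independent, so they define a subspace of $W_j$ of
dimension $e_j-\delta_j+g-1\ge0$. The remaining gluings involve only
$2(g-1)$ values of $f_j$, so this dimension is at most $2(g-1)$. This gives
the third inequality. Finally, the $(g-1)(J-j+1)$ equations given by the
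coefficients of $z^j,\dots,z^J$ in those gluings involve only
$f_j,\dots,f_J$. Their independence requires
$\sum_{i\ge j}(e_i-\delta_i)\ge0$, that is, $\phi_j\le F_j$.

The sequence $\lceil F_j/g\rceil$ satisfies \eqref{eq:admissible}, because
$|e_j|\le g$ and $F_j-\lceil F_j/g\rceil=\lfloor(g-1)F_j/g\rfloor$. The
termwise maximum of two solutions of \eqref{eq:admissible} is again a
solution, since its consecutive differences lie between those of the two.
So \eqref{eq:admissible} has a largest integral solution. From now on
$\phi$ denotes this solution. As $F_J>0$, it has $\delta_J=\phi_J=1$.

Consider the coefficient of $c^{\,\sum\phi_j}$ in $\Delta$. Only the pairs
which define this $\phi$ contribute to it. They are
\[
\Sigma=\{j\mid\delta_j=1\}\cup K,\qquad
\Sigma'=\{j\mid\delta_j=-1\}\cup K,
\]
where $K$ is any subset of $K_0=\{j\mid\delta_j=0\}$, and their binomial
determinants are nonzero. Subtracting multiples of the rows
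\eqref{eq:orders}, we can make the row $f_j(w)$ divisible by $(w-1)^{n_j}$
and the row $f_i(-w)$ divisible by $(w-1)^{l_i}$. Thus
$\Delta_{\Sigma,\Sigma'}$ vanishes at $w=1$ to order at least
\[
\sum_{j\notin\Sigma'}n_j+\sum_{i\in\Sigma}l_i .
\]
Since $J\notin K_0$, hypothesis (a) gives $n_j>l_j$ on $K_0$, so this
exponent is smallest exactly for $K=K_0$. Dividing that
$\Delta_{\Sigma,\Sigma'}$ by the corresponding power of $w-1$ and putting
$w=1$, we get up to sign the determinant of the problem with $g-1$ gluings
and the following data:
\begin{itemize}
\item $n_j$ is increased by $1$ if $\delta_j=1$;
\item $l_j$ is increased by $1$ if $\delta_j\ge0$.
\end{itemize}
For these data $e_j$ becomes $e_j-\delta_j$, so \eqref{eq:flow} holds by
\eqref{eq:admissible}. The sums $l_j+g$ do not increase, while $l_J+e_J$
and $n_J-l_J$ do not change, so (a) and (b) hold too. By induction this
determinant is nonzero, and hence so is $\Delta$.
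\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:transport}]
Let $J$ be the last index with $r_{2J}>0$. Since $F_{J+1}\ge0$, we have
$n_j=0$ for $j>J$. If $J=0$, Lemma~\ref{lem:cut} applies, so let $J\ge1$.

We first arrange that $r_{2J}\ge e_J$. If this fails, then $r_{2J}<g$ and
$r_{2J+1}>0$. After the substitution $y\mapsto x^gy$, the row $j$ of
$M(\rr)$ occupies the columns in $[gj,gj+r_j)$. By \eqref{eq:steep} these
intervals are nested for $j\le2J$. The interval for $j=2J+1$ is disjoint
from that for $2J$ and contained in that for $2J-1$. By
Lemma~\ref{lem:columns} we may therefore replace $(r_{2J},r_{2J+1})$ by
$(r_{2J}+r_{2J+1},0)$. This does not change the $e_j$, and it achieves
$r_{2J}\ge e_J$. The result is a staircase, and it still satisfies the
second inequality in \eqref{eq:steep}, since before the change
\[
r_{2J-2}\ge r_{2J-1}+g\ge r_{2J+1}+3g+1\ge r_{2J}+r_{2J+1}+2g+1 .
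\]
The first inequality in \eqref{eq:steep} will not be used again.

Apply Lemma~\ref{lem:glue} with $\alpha_j=r_{2j}$, $\beta_j=r_{2j+1}+g$ and
$l_j=0$. Hypothesis (b) has just been arranged. Hypothesis (a) holds
because $r_{2j}>2g$ and $n_j\ge r_{2j}-g$ for $j<J$. Fix general $u_k,c_k$,
and put
\[
x_k=u_k^2-1,\qquad\Pi(x)=\prod_{k=1}^g(x-x_k),\qquad z=y^2-(1+x)\Pi(x)^2 .
\]
By \eqref{eq:steep}, the products $x^iy^\nu z^j$ with $\nu\in\{0,1\}$ and
$0\le i<r_{2j+\nu}$ form a basis of $M(\rr)$. The curve $z=0$ is
parametrized by $x=u^2-1$, $y=u\Pi(x)$. So the $j$-th trace of $M(\rr)$
along its smooth locus consists of the $f_j\in W_j$ with
$f_j(u_k)=f_j(-u_k)$ for all $k$. By Lemma~\ref{lem:trace},
\[
M(\rr)\succeq V=\{f\in W\mid f(u_k,z)=f(-u_k,z)\text{ for all }k\}.
\]

Choose $\psi(x)$ of degree less than $g$ with $2u_k\psi(x_k)=c_k$. For
$j<J$ the inequalities $r_{2j+3}+2g\le r_{2j}$ and $r_{2j+2}\le r_{2j+1}$
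show that $u\psi W_{j+1}\subset W_j$. Hence the substitution
$z\mapsto z+u\psi$ preserves $W$. Place $\n$ in the chart with parameters
$(u-1,\,z-u\psi)$. If $f\in V$ lies in $I_\n$, then $f(u,z+u\psi)$ is an
element of $W$ satisfying \eqref{eq:orders} and \eqref{eq:glue}. So $f=0$.
\end{proof}

\section{Theta functions and trapezoids}\label{sec:theta}

To use Proposition~\ref{pro:transport} we need monomial systems whose rows
are known up to a small fraction of their slope. We produce them here.

\begin{Def}
A \emph{trapezoid} is a set
\[
P=\{(x,y)\mid y_0\le y\le y_1,\ x_-(y)\le x\le x_+(y)\},
\]
where $y_0<y_1$ and $x_\pm$ are affine functions with $x_-\le x_+$ on
$[y_0,y_1]$. Triangles are allowed. Its \emph{height} is $y_1-y_0$, its
\emph{width} is the function $x_+-x_-$, and its \emph{slope} is the absolute
value of the derivative of the width. For real $c$, let $P[c]$ be defined by
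$y_0-c\le y\le y_1+c$ and $x_-(y)-c\le x\le x_+(y)+c$. A set
$A\subset\Z^2$ is \emph{$C$-close} to $P$ if
\[
P[-C]\cap\Z^2\subset A\subset P[C].
\]
\end{Def}

The next lemma is a version, with bounded errors, of the degeneration in
\cite{OAI,Tev}.

\begin{Lem}\label{lem:theta}
Let $A$ be $C$-close to a trapezoid of height $b$, slope $\sigma\ge2$ and
largest width $D$. Put $e(y)=D-2\sigma y$. Then for every real $s$ there is
a set $A'$ with $\spn A\succeq\spn{A'}$ which is $C'$-close to a horizontal
translate of
\[
P_s=\{(x,y)\mid0\le y\le b/2,\ |x-s\,e(y)|\le e(y)\}.
\]
The constant $C'$ depends only on $C$ and on an upper bound for $\sigma$.
\end{Lem}

\begin{proof}
Replacing $y$ by $1/y$ if necessary, we may assume that the width
decreases. Multiply by a power of $y$, and move each row to start at $x^0$
by Lemma~\ref{lem:trace}. This gives $\spn A\succeq V$, where
\[
y^kM_{D-c,\,b-c}\subset V\subset M_{D+c,\,b+c}
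\]
and $M_{D,b}$ denotes the span of the $x^iy^j$ with $0\le j\le b$ and
$0\le i\le D-\sigma j$. The integer $k$ and the number $c$ are bounded in
terms of $C$ and $\sigma$.

Let $Q(x)$ be squarefree of degree $3$ or $4$, and let $z=y^2-Q(x)$. Since
$\deg Q\le2\sigma$, replacing each monomial $x^iy^{2j+\nu}$,
$\nu\in\{0,1\}$, by $x^iy^\nu z^j$ gives another basis of $M_{D,b}$. On the
curve $z=0$ consider the spaces
\[
\Lambda_e=\{A(x)+yB(x)\mid\deg A\le e,\ \deg B\le e-2\}.
\]
The traces $R_j$ of $V$ along this curve vanish for $2j>b+c$, and
\begin{equation}\label{eq:sandwich}
y^k\Lambda_{\lfloor e(j)-c-\sigma\rfloor}\subset R_j\subset
\Lambda_{\lfloor e(j)+c\rfloor},
\end{equation}
the first inclusion being valid for $2j+1\le b-c$.

Now we let the curve degenerate. For $0<q<1$ and $n\ge1$, the series
\[
\theta_{n,a}(w)=\sum_{i\equiv a\ (\mathrm{mod}\ n)}q^{i^2/n}w^i
\]
form a basis of the space $\Theta_n$ of sections of the $n$-th power of a
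line bundle of degree one on $\C^*/q^{2\Z}$. Put $\theta=\theta_{2,0}$. The
double cover $x=\theta_{2,1}/\theta$ has an equation $y^2=Q(x)$ with
$y\in\theta^{-2}\Theta_4$, and then $\Lambda_e=\theta^{-e}\Theta_{2e}$ for
$e\ge1$.

Assume first that $s\in(0,1)$ is irrational, and substitute $w=q^{-s}X$.
Up to a common factor, the coefficient of $X^i$ in $\theta_{2e,a}$ is
$q^{(i-se)^2/2e}$. As $q\to0$, the normalized series converges locally
uniformly to the one monomial $X^i$ with $i\equiv a\pmod{2e}$ and
$|i-se|<e$. In particular $\theta\to1$. So near $X=1$ each $\Lambda_e$
converges to the span of the $X^i$ with $|i-se|\le e$.

Along a subsequence, all the $R_j$ converge, and the line
$\C y\subset\Lambda_2$ converges to the span of a nonzero Laurent
polynomial with exponents in $[-2,4]$. By rescaling $X$, we then replace
each limit row by the span of its lowest monomials. In view of
\eqref{eq:sandwich}, the exponents in row $j$ lie within a bounded distance
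of the interval $|i-s\,e(j)|\le e(j)$. For $2j+1\le b-c$ they include all
integers of this interval except those within a bounded distance of its
ends. By Lemma~\ref{lem:trace}, this is the claim.

A rational $s\in(0,1)$ can be replaced by an irrational one so close to it
that the sides of $P_s$ move by less than $1$. Finally, the substitution
$z\mapsto X^{-n}z$, $n\in\Z$, turns $P_s$ into a translate of
$P_{s+n/2\sigma}$ and preserves $C'$-closeness. This gives all real $s$.
\end{proof}

\begin{Lem}\label{lem:tent}
In the situation of Lemma~\ref{lem:theta}, let $D'=D-\sigma b$. Assume that
$\tau=4(D+D')/b$, or that $D'=0$ and $\tau\ge4\sigma$. Then
$\spn A\succeq M(\boldsymbol\rho)$, where
\begin{equation}\label{eq:rough}
\tau(H-c-j)_+\le\rho_j\le\tau(H+c-j)_+\qquad(j\ge0)
\end{equation}
for some $H>0$, and $c$ depends only on $C$ and on an upper bound for
$\sigma$.
\end{Lem}

\begin{proof}
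In the first case take $s=(D+D')/(D-D')$, and in the second take $s\ge1$
with $\sigma(s+1)^2=\tau$. The vertices of $P_s$ have abscissas
$(s\pm1)D'$ and $(s\pm1)D$. In both cases at most one value lies strictly
between the extreme ones, namely $(s-1)D$. The longest vertical chord of
$P_s$ is there, and has length $H=D/(\sigma(s+1))\le b/2$. The projection
of $P_s$ to the $x$-axis has length $(s+1)D-(s-1)D'=\tau H$. So for
$0\le v\le H$, the vertical chords of length at least $v$ lie over an
interval of length $\tau(H-v)$.

The mean width of $P_s$ is at least its height $b/2$. Therefore
$P_s[C']$ is contained in the image of $P_s$ under the homothety of ratio
$1+4C'/b$ centered at the midpoint of its middle row. Likewise $P_s[-C']$
contains the image for the ratio $1-4C'/b$, if this is positive. These two
copies have the same $\tau$, and their longest chords differ from $H$ by at
most $2C'$. A vertical chord with integral abscissa contains more than $j$
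lattice points if its length is at least $j+1$, and only if its length is
at least $j$. So Lemma~\ref{lem:columns}, applied to $A'$, gives
\eqref{eq:rough} with $c=2C'+2$. (If $b\le4C'$ the lower bound is trivial.)
\end{proof}

For the rest of this section, fix $a\ge2$ and $C\ge1$.

\begin{Def}
A trapezoid of height $b$ is \emph{regular} if its slope is $a$ or $2a$ and
its mean width is at most $64ab$. A set $A\subset\Z^2$ is \emph{regular} if
it is $C$-close to a regular trapezoid.
\end{Def}

We shall describe rows by means of the nondecreasing function
\[
G(v)=\int_0^1(v-y)_+\,dy=\tfrac12\bigl(v_+^2-(v-1)_+^2\bigr).
\]

\begin{Pro}\label{pro:profile}
For every $\eps>0$ there is $T_0=T_0(a,C,\eps)$ with the following
property. If $A$ is a regular set with $N$ points and $T\ge T_0$ is real,
then $\spn A\succeq M(\rr)$ for a sequence $\rr$ such that
\[
T\,G(\eta-\eps-j)\le r_j\le T\,G(\eta+\eps-j)\qquad(j\ge0),
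\]
where $\eta=\sqrt{2N/T}$.
\end{Pro}

\begin{proof}
The first case of Lemma~\ref{lem:tent} specializes $\spn A$ to a monomial
system whose exponent set is $C_1$-close to a triangle of slope between $8$
and $512a$, with $C_1=C_1(a,C)$. Apply the second case to this triangle.
For every $\tau\ge2048a$ we get $\spn A\succeq M(\boldsymbol\rho)$ with
\eqref{eq:rough}, where $c$ depends only on $a$ and $C$. Summing over $j$
gives $(H-c)_+^2\le2N/\tau\le(H+c+1)^2$. After replacing $c$ by $2c+1$, we
may thus assume that $H=\sqrt{2N/\tau}$.

Fix an integer $m\ge\max\{2c+1,(c+1)/\eps\}$, and let $T_0=2048am^2$ and
$\tau=T/m^2$. Then $H=m\eta$. By \eqref{eq:rough}, $\rho_j>\rho_{j+m}$
whenever $\rho_{j+m}>0$. So the products $x^iy^\nu(y^m-x)^j$ with
$0\le\nu<m$ and $0\le i<\rho_{mj+\nu}$ form a basis of
$M(\boldsymbol\rho)$. Lemma~\ref{lem:trace} along $y^m=x$ now gives
$M(\boldsymbol\rho)\succeq M(\rr)$ with $r_j=\sum_{\nu<m}\rho_{mj+\nu}$.
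Finally,
\[
\tau\int_{mj}^{mj+m}(H-c-y)_+\,dy\ \le\ r_j\ \le\
\tau\int_{mj}^{mj+m}(H+c+1-y)_+\,dy ,
\]
and these bounds equal $T\,G(\eta-c/m-j)$ and $T\,G(\eta+(c+1)/m-j)$.
\end{proof}

\section{Maximal rank}\label{sec:rank}

We keep $a$ and $C$ fixed, and from now on we put $\eps=1/600$.

\subsection*{One staircase}

\begin{Pro}\label{pro:one}
There is $t_1=t_1(a,C)$ such that, if $A$ is regular, then $\spn A$ is
poised for every $\eps$-linear staircase of size $\#A$ and slope
$t\ge t_1$.
\end{Pro}

\begin{proof}
Take $t_1=\max\{100,\,5T_0(a,C,\eps)\}$. Let $\n$ be the staircase, $N$ its
size, and $H$ as in Definition~\ref{def:linear}. By Lemma~\ref{lem:cut} we
may assume $n_1>0$, so that $H>1-\eps$. We use the elementary estimates
\begin{gather}
\tfrac12(v+\tfrac12)_+^2-\tfrac18\le\sum_{j\ge0}(v-j)_+
\le\tfrac12(v+\tfrac12)_+^2,\label{eq:sum}\\
(v-\tfrac12)_+\le G(v)\le(v-\tfrac12)_++\tfrac18,\label{eq:G}
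\end{gather}
and the identity $G(2v)+G(2v-1)=4G(v)$. Put
\[
h=H+\tfrac12+6\eps>\tfrac32,\qquad t'=2N/h^2,\qquad g=\lfloor0.15\,t\rfloor .
\]
By \eqref{eq:sum}, $(h-7\eps)^2-\frac14\le2N/t\le h^2$. Hence
\begin{equation}\label{eq:tprime}
0\le1-\frac{t'}t\le\frac1{4h^2}+\frac{14\eps}h<0.13 .
\end{equation}
Apply Proposition~\ref{pro:profile} with $T=t'/4\ge0.2175\,t$, so that
$\eta=2h$. The resulting sequence $\rr$ is a staircase, because $2\eps<1$.
The sums $s_j=r_{2j}+r_{2j+1}$ satisfy
\begin{equation}\label{eq:pairs}
t'G(h-\eps-j)\le s_j\le t'G(h+\eps-j).
\end{equation}
It remains to check the hypotheses of Proposition~\ref{pro:transport}.

\smallskip
\emph{The inequalities \eqref{eq:steep}.} If $r_{j+2}>0$, then
$v=2h+\eps-j-2$ is positive, and
\[
r_j\ge T(v+\tfrac32-2\eps),\qquad r_{j+1}\le T(v+\tfrac12),\qquad
r_{j+2}\le Tv .
\]
So $r_j-r_{j+1}\ge0.21\,t\ge g$ and $r_j-r_{j+2}\ge0.32\,t\ge2g+1$.

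\smallskip
\emph{The bound on $e_j=s_j-n_j$.} By \eqref{eq:G} and \eqref{eq:pairs},
\[
e_j\le t\bigl((H+7\eps-j)_++\tfrac18\bigr)-t(H-\eps-j)_+
\le t(\tfrac18+8\eps).
\]
Using \eqref{eq:tprime} as well, and $(h-\frac12)/(4h^2)\le\frac18$, we get
\[
-e_j\le t(H+\eps-j)_+-t'(H+5\eps-j)_+\le(t-t')(h-\tfrac12)
\le t(\tfrac18+14\eps).
\]
Both bounds are less than $0.15\,t$, so $|e_j|\le g$.

\smallskip
\emph{The sign of $F_j$.} Both $\sum s_i$ and $\sum n_i$ equal $N$, so
$F_0=0$. If $n_j=0$ then clearly $F_j\ge0$. Let $j\ge1$ and $n_j>0$, so that
$p=H+\frac12+\eps-j$ is positive. From Definition~\ref{def:linear},
\eqref{eq:sum} and \eqref{eq:pairs},
\[
\frac{\sum_{i\ge j}n_i}{\sum_{i<j}n_i}\le\frac{p^2}{j(2p+j-4\eps)},
\qquad
\frac{\sum_{i\ge j}s_i}{\sum_{i<j}s_i}\ge\frac{(p+4\eps)^2}{j(2p+j+12\eps)} .
\]
The second bound is at least the first, because
\[
\frac{(p+4\eps)^2}{p^2}\ge1+\frac{8\eps}p\ge1+\frac{16\eps}{2p+j-4\eps}.
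\]
As the two sequences have the same total, it follows that $F_j\ge0$.
\end{proof}

\subsection*{Several staircases}

To pass to many staircases we cut a triangle into pieces with prescribed
numbers of lattice points. The shapes of the pieces have to stay under
control, however unequal these numbers are.

\begin{Lem}\label{lem:partition}
There is $N_0=N_0(a,C)$ with the following property. Let $A$ be $C$-close
to a triangle of slope $a$ with its apex on top, and let
$\#A=N_1+\dots+N_s$ with positive integers $N_i$. Then $A$ can be divided,
by successive cuts along lines, into sets $A_i$ with $\#A_i=N_i$, each of
which is regular or has at most $N_0$ points.
\end{Lem}

\begin{proof}
Given an affine function $\varphi$ and a finite set $B$, we can order $B$ by
$\varphi$, break ties with a second linear form, and cut off any initial
segment $B'$. It is strictly separated by a line from the rest $B''$, and
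there is $c$ with $\varphi\le c$ on $B'$ and $\varphi\ge c$ on $B''$.
Suppose that $B$ is $C$-close to a trapezoid $P$, and that the line
$\varphi=c$ divides $P$ into two trapezoids and either is horizontal or
meets both bases. Then $B'$ and $B''$ are $C$-close to these trapezoids,
with the same $C$.

A set which is $C$-close to a trapezoid of height $b$, mean width $w$ and
slope at most $2a$ has $wb+O(w+b+1)$ points. A regular trapezoid has
$ab/2\le w\le64ab$. So we can choose $N_0$ such that the following holds
when $P$ is regular and $\#B>N_0$: if a cut as above, with slopes at most
$2a$, leaves a quarter of the area of $P$ on one side, then fewer than a
third of the points of $B$ lie on that closed side.

We claim that a regular set $B$ with more than $N_0$ points can be cut into
two regular sets of any prescribed cardinalities between $\#B/3$ and
$2\#B/3$.

If $w\le4ab$, take $\varphi=y$. Each part of $P$ has at least a quarter of
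the area. As widths are at most $2w$, it has height $b'\ge b/8$ and mean
width at most $8ab\le64ab'$. So it is regular.

If $w>4ab$, write the width of $P$ as $w+\sigma(y-\bar y)$, where $\bar y$
is the middle height. Put $\sigma'=2\sigma$ if $|\sigma|=a$, and
$\sigma'=\sigma/2$ if $|\sigma|=2a$. Take
$\varphi=x-x_-(y)-\sigma'(y-\bar y)$. For $w/4\le c\le3w/4$, the line
$\varphi=c$ divides $P$ into two trapezoids of height $b$ and widths
\[
c+\sigma'(y-\bar y)\qquad\text{and}\qquad
w-c+(\sigma-\sigma')(y-\bar y).
\]
These widths are positive because $w/4>ab$, and both trapezoids are
regular. By the choice of $N_0$, the prescribed cut has $c$ in this range.
This proves the claim.

Now arrange the $N_i$ in groups. Start with one number in each group, and
merge two groups whenever their totals differ by a factor of at most $2$.
When this process stops, the total of each group exceeds the sum of the
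totals of all smaller groups. Cut $A$ horizontally, giving the bottom part
to the largest group. If $\#A>N_0$, this part is regular, as it has more
than half of the points. The top part is $C$-close to a smaller triangle of
slope $a$, unless the cut lies at or above the apex. In that case the top
part has a bounded number of points, and we take $N_0$ larger than this
bound. Repeat with the next group.

Finally, undo the mergers within each group by means of the claim. Any set
with at most $N_0$ points that appears along the way is cut arbitrarily.
\end{proof}

\subsection*{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Fix $k\ge2$ and a smooth irreducible curve in $|kL|$, and put $a=k^2L^2$.
Let $V=H^0(\O_S(dL))$. The $j$-th trace of $V$ along the curve has
dimension
\[
r_j=h^0((d-kj)L)-h^0((d-kj-k)L).
\]
This is zero for $j>d/k$. For $0\le j\le d/k$ it is $a(d/k-j)+O(1)$,
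uniformly in $d$, by Riemann--Roch and Serre vanishing. So
Lemma~\ref{lem:trace} gives $V\succeq\spn A$, where $A$ is $C$-close to a
triangle of slope $a$ and $C$ does not depend on $d$. Put
\[
t_0=\max\{1000,\ t_1(a,C),\ 2N_0(a,C)\}.
\]

Consider first a collection of total size $\dim V$ in which every staircase
either has one row or is $\eps$-linear of slope at least $t_0$. A staircase
of the second kind with more than one row has size at least
$(1-2\eps)t_0>N_0$. Cut $A$ according to the sizes, by
Lemma~\ref{lem:partition}. Each piece is poised for its staircase, by
Lemma~\ref{lem:cut} if the staircase has one row, and by
Proposition~\ref{pro:one} otherwise. By Lemma~\ref{lem:cut}, $V$ is poised
for the collection.

Now take a collection as in the theorem. If its total size is at most
$\dim V$, add staircases of size one until it equals $\dim V$. By the
previous paragraph, restriction to the original scheme is surjective.

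If the total size is larger, remove boxes one at a time until it equals
$\dim V$, shrinking each staircase $\n$ through the staircases
$((n_j-c)_+)_j$ for $c=1,2,\dots$. If $\n$ has slope $t$, every staircase
between two consecutive ones of these is $(10^{-3}+\frac1{2t})$-linear,
hence $\eps$-linear, of slope $t$. So $V$ is poised for the smaller
collection, and restriction to the original scheme is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Remark~\ref{rem:valideal}, the valuation ideals are given by
$10^{-3}$-linear staircases of slopes $t_i$, and they depend on the charts
only through the germs $\Gamma_i$. There are countably many staircases and
degrees. So very general germs satisfy the conclusion of
Theorem~\ref{thmC} for all real $t_i\ge t_0$ and $m_i$, and all $d$, at
once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Theorem~\ref{thmA}, $\mu_{dL}(t)\ge m$ if and only if $\ell(t,m)<N$. This
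is the first claim. For irrational $t$, equidistribution of the multiples of
$t$ modulo $1$ gives
\[
\ell(t,m)=\sum_{j\ge0}\lceil(m-tj)_+\rceil
=\frac1{2t}\Bigl(m+\frac{1+t}2\Bigr)^2+o(m).
\]
At $m=\mu_{dL}(t)$ the left side is $N-1$, and by Riemann--Roch
$N=\frac{L^2}2\bigl(d-\frac{K_S\cdot L}{2L^2}\bigr)^2+O(1)$. Taking square
roots gives the formula.
\end{proof}

\begin{Cor}\label{cor:thin}
Let $v_1,\dots,v_s$ be normalized real valuations of $\C[[x,y]]$ centered at
the origin, with
\[
t_0(S,L)\le\alpha(v_i)<\infty\qquad\text{and}\qquad
A(v_i)\le1+1.001\,\alpha(v_i).
\]
Then any valuation ideals of the $v_i$, placed in general charts of $S$,
have maximal rank on $H^0(\O_S(dL))$.
\end{Cor}

\begin{proof}
Rescaling $y$ is a change of chart, so this follows from
Lemma~\ref{lem:thin}, Theorem~\ref{thmC} and semicontinuity.
\end{proof}

\begin{Rem}
For integral $t$, the ideal $\I_{tm}(\Gamma,t)=(x^t,y)^m$ is a flat limit of
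$t$ points of multiplicity $m$ on $\Gamma$. So Theorem~\ref{thmA} also gives
maximal rank for general fat points among which each multiplicity occurs at
least $t_0$ times. Semicontinuity works in this direction only: statements
on distinct points do not imply Theorem~\ref{thmA}, even for integral
exponents.
\end{Rem}

\begin{Rem}
In the plane, Theorem~\ref{thmA} cannot hold with $t_0<8+1/36$, because of
the supraminimal sextic of \cite{DHKRS}. Sharper estimates would lower our
$t_0$ considerably, but this method cannot reach $9$.
Proposition~\ref{pro:transport} multiplies the slope by about four, and
triangles of arbitrary real slope are at present available only from slope
$9$ on.
\end{Rem}

\end{document}
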